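\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{{\operatorname{d}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pp}{\mathsf p}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\title{Beltrami problem for continuous metrics:\\ normal forms and flexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Two metrics $g,\bar g$ on one manifold are \textit{geodesically equivalent} when each geodesic of either becomes a geodesic of the other after a change of parameter. Beltrami \cite{Bel} asked for a description of all such pairs. Near generic points, the Riemannian answer is due to Dini \cite{Dini} for surfaces and to Levi-Civita \cite{LC} in general; for indefinite metrics see \cite{BMP,BM}. Singular points on Riemannian surfaces were described by Kolokoltsov \cite{Kol} and by Bolsinov, Matveev and Fomenko \cite{BMF}. Recently Akpan and Bolsinov \cite{AB} found the singular normal forms for analytic indefinite metrics in dimension two.

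All these results start from differential equations for the metrics. The problem itself involves no derivatives, since lengths and shortest paths make sense for any continuous Riemannian metric. In this generality, the only case that we have found in the literature is the one where $g$ is flat: Pogorelov \cite{Pog} showed that Beltrami's constant curvature theorem holds for a continuous line element. When both metrics are rough there is no geodesic flow. Shortest paths can branch, merge, or fail to exist in a given direction, see \cite{HW,LY,SS}. This paper is about the following question:
\begin{center}
\textit{Which pairs of continuous Riemannian metrics have the same geodesics?}
\end{center}

The question has two readings, which agree for smooth metrics. A \textit{shortest path} is a curve whose length equals the distance between its ends. A \textit{geodesic} is a curve, defined on an open interval, which is locally a shortest path. We say that $g$ and $\bar g$ have \textit{common shortest paths} if every point has a neighbourhood in which any two points are joined by a curve that is shortest for both. This is the reading used in Hilbert's fourth problem. The other is that the two sets of geodesics coincide. The answers are opposite.

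\begin{itemize}
\item \textit{Rigidity.} Two continuous metrics with common shortest paths on a connected surface are either homothetic, or have Dini's normal form away from a discrete set and one of Kolokoltsov's normal forms at its points (Theorems \ref{t1} and \ref{t2}). On a closed surface of negative Euler characteristic they are always homothetic.
\item \textit{Flexibility.} On a closed manifold of any dimension, \textit{any} two smooth metrics acquire exactly the same geodesics after both are multiplied by one continuous function, which may be taken arbitrarily close to $1$ (Theorem \ref{t3}).
\end{itemize}

\begin{center}
\footnotesize
The Riemannian picture is now as follows.

\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
 & \textbf{Smooth} & \textbf{$C^0$, common shortest paths} & \textbf{$C^0$, same geodesics}\\ \hline
\textbf{Generic, $n=2$} & \cite{Dini} & Theorem \ref{t1} & flexible, Theorem \ref{t3}\\ \hline
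\textbf{Singular, $n=2$} & \cite{Kol,BMF} & Theorem \ref{t2} & flexible, Theorem \ref{t3}\\ \hline
\textbf{$n\ge3$} & \cite{LC} (generic) & conformal case, Proposition \ref{p2} & flexible, Theorem \ref{t3}
\end{tabular}
\end{center}

Let us explain how one can do without the geodesic flow. In the smooth case, the quadratic integral of $g$ comes from the ratio of the two Liouville measures on the space of geodesics, see \cite{MT}. On a surface, the Liouville measure is the mixed derivative of the distance function (compare \cite{Pog2,Otal}). Because gradients of distance functions are cyclically ordered (we follow Ivanov \cite{Iv}), this derivative is still a measure for continuous metrics. We compute the ratio of the two measures at each end of a shortest path. This gives a weak conservation law and a condition on the jumps of the direction of shortest paths, similar in spirit to entropy conditions for the eikonal equation \cite{LP}. The main step is an induction over scales which excludes jumps in non-principal directions and produces enough shortest paths to separate the variables.

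Singular points need a further argument, since a continuous metric may have an unbounded conformal factor in isothermal coordinates. For flexibility we force all geodesics onto finite graphs. Such merging of geodesics is familiar for random metrics \cite{GM}; our construction is deterministic.

We keep two conventions throughout:
\begin{itemize}
\item $M$ is a connected smooth manifold without boundary, and metrics are positive definite and continuous, with distance functions $d$ and $\bar d$;
\item shortest paths are parametrised by arc length, and $c,C$ denote positive constants when they appear in estimates.
\end{itemize}

\section{Admissible jumps of shortest paths}\label{s2}

Let $M$ be a surface. We compare the metrics by means of the operator
$$
L=\Big(\frac{\det\bar g}{\det g}\Big)^{1/3}\bar g^{-1}g ,
$$
with eigenvalues $X\ge Y>0$. A point is \textit{generic} if $X>Y$ and \textit{singular} if $X=Y$. At a generic point, let $e_1,e_2$ be $g$-orthonormal eigenvectors for $X,Y$. Their directions are called \textit{principal}. In this basis $\bar g=\operatorname{diag}(X^{-2}Y^{-1},X^{-1}Y^{-2})$. For $v=\cos\theta\,e_1+\sin\theta\,e_2$ put
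$$
I(v)=Y\cos^2\theta+X\sin^2\theta,\qquad \xi(v)=g(v,\cdot),\qquad \bar\xi(v)=\bar g(v,\cdot)/|v|_{\bar g}.
$$
We also regard $I$ as a function of the line spanned by $v$. A direct computation gives
\begin{equation}\label{key}
\frac{\dd\bar\xi}{\dd\theta}=I^{-3/2}\,\frac{\dd\xi}{\dd\theta}.
\end{equation}

We need two elementary properties of continuous metrics.

\medskip
\noindent\textbf{Straightness.} In a chart, a shortest path of length $\ell$ is longer than its chord by $o(\ell)$, both being measured in the metric frozen at one of its points. This is locally uniform as $\ell\to0$. Hence the velocity differs from the unit vector of the chord by $o(1)$ in mean square, and the path stays within $o(\ell)$ of the chord. In particular it has no corners.

\medskip
\noindent\textbf{First variation.} Let $\gamma$ be a shortest path from $z$ to $q\ne z$, and let $v$ be any limit of $(\gamma(t)-z)/t$ as $t\to0$. Let $\sigma$ be a curve with $\sigma(0)=z$, $\sigma'(0)=\tau$, such that $d(\sigma(\cdot),q)$ has a derivative $k$ at $0$. Then $k=-g(v,\tau)$. Indeed, the inequality $d(\sigma(ht),q)\le d(\sigma(ht),\gamma(t))+d(z,q)-t$ gives $hk\le|v-h\tau|_g-1$ for all real $h$.

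\medskip
Call $q$ \textit{regular} for $z$ if $d(\cdot,q)$ is differentiable at $z$. Then all shortest paths from $z$ to $q$ have the same initial velocity $v(z,q)$. Shortest paths from $z$ to regular points with different initial velocities meet only at $z$, since otherwise we could exchange their initial arcs.

Fix a generic point $\pp$ and a chart in which $e_1(\pp),e_2(\pp)$ is the standard basis. We work in a small disc $\mathcal D$ about $\pp$. The word ``nearly'' refers to relative errors that tend to zero uniformly as $\mathcal D$ shrinks. We assume:

\medskip
\noindent(H)\quad \textit{Two points of $\mathcal D$ whose chord makes an angle greater than $0.01$ with both axes are joined by a common shortest path.}

\medskip
A \textit{screen} consists of a coordinate disc $B\subset\mathcal D$, a $g$-shortest path $\Gamma(s)$ forming a crosscut of $B$, and an open interval $\Lambda$ with $\Gamma(\Lambda)\subset\frac12B$. Let $H$ be the part of $B$ to the left of $\Gamma$ and $U=H\cap\frac12B$. A shortest path from $z\in U$ to $\Gamma(s)$, $s\in\Lambda$, stays in $B$. After its first point on $\Gamma$ it can be replaced by an arc of $\Gamma$, so we can take it in $\overline H$. Let $O\subset U\times\Lambda$ be the open set of those $(z,s)$ for which the pair $z,\Gamma(s)$ satisfies the angle condition in (H).

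For almost every $z\in U$, the point $\Gamma(s)$ is regular for almost every $s$. Write $v(z,s)=v(z,\Gamma(s))$. By the disjointness just noted and the Jordan curve theorem, distinct values of $v(z,\cdot)$ have the same cyclic order as the points $\Gamma(s)$, as in \cite[Lemma 2.3]{Iv}. Two values cannot alternate, because paths with equal initial velocities can be connected near $z$ within a thin cone. So $v(z,\cdot)$ turns monotonically, through an angle at most $2\pi$. It has one-sided limits everywhere, and we extend it by continuity where they agree.

\begin{Proposition}\label{p1}
Assume {\rm(H)} and fix a screen. For almost every $z\in U$ the following hold.
\begin{itemize}
\item[\rm(a)] If $(z,s)\in O$ and $v(z,s-)\ne v(z,s+)$, then these vectors are mirror images in a principal direction at $z$.
\item[\rm(b)] Let $s$ be outside a null set for the non-atomic part of $|\partial_sv(z,\cdot)|$, and suppose that $c=I(v(z,s))$ satisfies $\sup_{\mathcal D}Y<c<\inf_{\mathcal D}X$. Then there is a shortest path $\gamma$ from $z$ to $\Gamma(s)$ such that every compact initial arc $\gamma_0$ with $\gamma_0\times\{s\}\subset O$ is an integral curve of one of the four continuous unit vector fields on which $I=c$.
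\end{itemize}
\end{Proposition}

\begin{proof}
We use the slicing theorem, the chain rule and the coarea formula for $BV$ functions, and the fact that the essential and reduced boundaries of a planar set of finite perimeter agree up to a set of length zero \cite[Ch.~3]{AFP}.

Put $D(z,s)=d(z,\Gamma(s))$, $\bar D(z,s)=\bar d(z,\Gamma(s))$ and $J=\partial_sD$. First variation at the two ends of a common shortest path gives, almost everywhere in $O$,
$$
\partial_zD=-\xi(v),\quad \partial_z\bar D=-\bar\xi(v),\qquad J=\xi(u)(\Gamma'),\quad \partial_s\bar D=\bar\xi(u)(\Gamma'),
$$
where $u$ is a limiting velocity of arrival at $\Gamma(s)$. This vector points weakly to the right of $\Gamma'$: either the path stays in $H$, or it meets $\Gamma$ earlier, and then $J=\pm1$ and $u=\pm\Gamma'$. Thus $J$ determines $u$. By \eqref{key}, $\partial_s\bar D=\Psi_s(J)$, where $\Psi_s\in C^1[-1,1]$ and $\Psi_s'=I(u)^{-3/2}$.

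By the monotonicity of $v$, the covector-valued distribution $m=\partial_s\partial_zD$ is a finite measure. Slicing it in two ways, we get $J(\cdot,s)\in BV(U)$ for almost all $s$, and
$$
m=-\dd z\otimes\partial_s\xi(v(z,\cdot))=\partial_zJ(\cdot,s)\otimes\dd s ,
$$
with the corresponding formulas for $|m|$. We now compute $\bar m=\partial_s\partial_z\bar D$ on $O$. The chain rule in $z$ gives $\bar m=\rho\,m$. Here $\rho(z,s)$ is the mean of $\Psi_s'$ between the two approximate traces of $J(\cdot,s)$ at $z$, or its value at the approximate limit if they agree. Comparing with the chain rule in $s$, we see that at $|m|$-almost every point of $O$ one of two things happens.
\begin{itemize}
\item[(1)] $v(z,\cdot)$ is continuous at $s$, the direction of $m$ annihilates $v$, and $\rho=I(v)^{-3/2}$.
\item[(2)] $v(z,\cdot)$ jumps from $v_-$ to $v_+$, and both $\xi(v_+)-\xi(v_-)$ and $\bar\xi(v_+)-\bar\xi(v_-)$ are parallel to the direction of $m$.
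\end{itemize}
In case (2), write the angles of $v_\pm$, in some order, as $\varphi\pm a$ with $0<a\le\pi/2$. The first difference annihilates the vector at angle $\varphi$. By \eqref{key}, the second does so only if
$$
\int_0^a\big(I(\varphi+t)^{-3/2}-I(\varphi-t)^{-3/2}\big)\sin t\,\dd t=0 .
$$
Since $I(\varphi+t)-I(\varphi-t)=(X-Y)\sin2\varphi\,\sin2t$, this forces $\sin2\varphi=0$. A null set contains no atoms, so (a) follows. We also see that in case (2) the direction of $m$ annihilates a principal vector.

For (b) we need two facts from plane topology.

\begin{Lemma}\label{l1}
For almost every $z$ and almost every $s$ with respect to the non-atomic part of $|\partial_sv(z,\cdot)|$, the shortest path in $\overline H$ from $z$ to $\Gamma(s)$ is unique.
\end{Lemma}

\begin{proof}
This measure is carried by those $s$ for which $v(z,\cdot)$ is non-constant on every one-sided neighbourhood. Let $s_1<s_2$ be two such values, and suppose that shortest paths $\gamma_1,\gamma_2$ in $\overline H$ to $\Gamma(s_1),\Gamma(s_2)$ meet at $z'\ne z$. Choose regular values $s'\in(s_1,s_2)$ and $s''>s_2$ such that neither $v(z,s')$ nor $v(z,s'')$ is an initial velocity of $\gamma_1$. The union of the paths to $\Gamma(s')$ and $\Gamma(s'')$ must meet the union of the parts of $\gamma_1,\gamma_2$ after $z'$. This produces a shortest path to $\Gamma(s')$ or $\Gamma(s'')$ which starts along $\gamma_1$, a contradiction.

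So paths belonging to different such $s$ meet only at $z$. Two different paths to the same $\Gamma(s)$ enclose a domain. The domains for different $s$ are disjoint, since all paths end on $\partial H$. Hence there are only countably many of them.
\end{proof}

\begin{Lemma}\label{l2}
Let $\Gamma$ be differentiable at $s$ and let $J=J(\cdot,s)$ be defined almost everywhere. Suppose that $\gamma$ is the only shortest path in $\overline H$ from $z$ to $q=\Gamma(s)$, and let $\gamma_0\subset U$ be a compact initial arc.
\begin{itemize}
\item[\rm(i)] The restriction of $J$ to $U\setminus\gamma$ has at most three cluster values at points of $\gamma_0$.
\item[\rm(ii)] If both $\{J>j\}$ and $\{J<j\}$ have positive area in every neighbourhood of $z$, then almost every point of $\gamma_0$ is in the essential boundary of $\{J>j\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
We consider only points $w\in U\setminus\gamma$ at which $J$ exists. Choose a shortest path $\sigma_w\subset\overline H$ from $w$ to $q$. Its velocity of arrival exists and is a strictly monotone function of $J(w)$. By exchanging final arcs, paths with different values of $J$ meet only at $q$, and all $w$ whose paths meet $\gamma_0$ have the same value of $J$. By uniqueness, if $w\to z'\in\gamma_0$, then $\sigma_w$ converges to the part of $\gamma$ after $z'$.

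Join $w_1$ to $w_2$ by an arc $\alpha\subset H$ and form the loop $\sigma_{w_1}\cup\alpha\cup\sigma_{w_2}$. Near $q$, its winding number is odd in the sector of $H$ between the two paths, and zero in the complementary sector. Therefore, if $w$ is in the unbounded complementary component of the loop and $J(w)\ne J(w_1),J(w_2)$, then
\begin{equation}\label{loop}
\sigma_w\cdot\alpha=1\pmod 2\quad\Longleftrightarrow\quad J(w)\text{ lies between }J(w_1)\text{ and }J(w_2).
\end{equation}

(i) Let $J(w)$ lie strictly between two cluster values. Take $w_1,w_2$ and $\alpha$ close to $\gamma_0$, with $J(w_1),J(w_2)$ close to these values. The loop is close to the arc $\gamma$, so it does not surround $w$. By \eqref{loop}, $\sigma_w$ meets $\alpha$, and in the limit it meets $\gamma_0$. So $J$ takes at most one value strictly between two cluster values, which gives (i).

(ii) Let $z'$ be an interior point of $\gamma_0$ at which $\gamma$ is differentiable. Take $w_1,w_2$ close to $z'$ in opposite cones about the normal, and let $\alpha$ be the segment joining them. The loop does not surround $z$, and $\gamma\cdot\alpha$ is odd. Hence $\sigma_w\cdot\alpha$ is odd for all $w$ close enough to $z$, and $J(w)$ lies weakly between $J(w_1)$ and $J(w_2)$. So $j$ lies strictly between them. Thus $J>j$ in one cone and $J<j$ in the other.
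\end{proof}

We can now prove (b). Let $\Sigma_{s,j}$ be the reduced boundary of $\{J(\cdot,s)>j\}$, with tangent line $T$. By the coarea formula, $|m|$ is the integral over $(s,j)$ of the length measures on $\Sigma_{s,j}$, and the direction of $m$ annihilates $T$. So for almost every $(s,j)$, at almost every point of $\Sigma_{s,j}$ in the slice of $O$,
\begin{equation}\label{alt}
\text{either }I(T)=\rho^{-2/3},\text{ or }T\text{ is principal}.
\end{equation}
Moreover, $|m|$-almost every $(z,s)$ of type (1) has such a $j$ with the following properties: $\{J(\cdot,s)=j\}$ has zero area; $z$ is a point of density one of $\Sigma_{s,j}$; and $I(T)$ is approximately continuous at $z$ along $\Sigma_{s,j}$, with value $c=I(v(z,s))$.

Take such a point, with $\gamma$ unique by Lemma \ref{l1}. By Lemma \ref{l2}(ii), almost all of $\gamma_0$ lies in $\Sigma_{s,j}$, and $\gamma'$ spans $T$ almost everywhere. By Lemma \ref{l2}(i), $\rho$ takes finitely many values on $\gamma_0$. Hence, by \eqref{alt}, $I(\gamma')$ almost everywhere equals $X$, $Y$ or one of finitely many constants. The number $c$ is at positive distance from all the other possible values, so approximate continuity gives $I(\gamma')=c$ on a set of positive measure.

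Finally, the direction of $\gamma(t+h)-\gamma(t)$ is continuous in $t$. By straightness, for small $h$ it is uniformly close to the set of possible directions of $\gamma'$. In this set the four directions with $I=c$ are isolated. So it stays close to one of them for all $t$, and letting $h\to0$ proves (b).
\end{proof}

\section{Normal forms at generic points}\label{s3}

\begin{Theorem}\label{t1}
Let $g,\bar g$ be continuous Riemannian metrics on a surface and $\pp$ a generic point. The following are equivalent.
\begin{itemize}
\item[\rm(i)] For every $\delta>0$, any two points sufficiently close to $\pp$, whose chord makes an angle at least $\delta$ with the principal directions at $\pp$, are joined by a common shortest path.
\item[\rm(ii)] There are $C^1$ coordinates $(x,y)$ near $\pp$ and continuous functions $X(x)>Y(y)>0$ such that
\begin{equation}\label{dini}
g=(X-Y)(\dd x^2+\dd y^2),\qquad \bar g=\Big(\frac1Y-\frac1X\Big)\Big(\frac{\dd x^2}{X}+\frac{\dd y^2}{Y}\Big).
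\end{equation}
\end{itemize}
In particular, metrics with common shortest paths have the form \eqref{dini} near every generic point.
\end{Theorem}

\begin{proof}
Assume (ii). For $Y<c<X$, the closed forms
$$
\sqrt{X-c}\,\dd x\pm\sqrt{c-Y}\,\dd y,\qquad \frac1{\sqrt c}\Big(\frac{\sqrt{X-c}}{X}\,\dd x\pm\frac{\sqrt{c-Y}}{Y}\,\dd y\Big)
$$
have unit norm for $g$ and $\bar g$ respectively. Both calibrate the curves $\int\dd x/\sqrt{X-c}=\pm\int\dd y/\sqrt{c-Y}$. By the intermediate value theorem in $c$, two points as in (i) are joined by such a curve. This proves (i).

Assume (i), so that (H) holds in every small $\mathcal D$. Let $K$ be the interval of values of $I$ at $\pp$ for $0.3\le\theta\le\frac\pi2-0.3$. For $c\in K$, let $v_c$ be the unit field in the first quadrant with $I(v_c)=c$.

\begin{Lemma}\label{l3}
There is $R_0>0$ such that, for every $z$ near $\pp$ and every $c\in K$, some integral curve of $v_c$ of length $R_0$ starting at $z$ is a shortest path. The same holds in the other three quadrants.
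\end{Lemma}

\begin{proof}
Consider the countably many screens with rational discs and intervals, using one shortest path between each two rational points. Let $z$ satisfy Proposition \ref{p1} for all of them. For regular $q$, let $\theta(q)$ be the angle of $v(z,q)$ in the basis $e_1(z),e_2(z)$, and let $\varphi(q)$ be the angle of $q-z$ in the chart.

The angles at distance between $0.1$ and $0.2$ from a multiple of $\pi/2$ form eight open \textit{windows}. We say that $Q(R)$ holds if for each window there is a regular $q$, called a \textit{barrier}, such that
$$
R\le|q-z|\le2R,\qquad \theta(q)\text{ is in the window},\qquad|\theta(q)-\varphi(q)|<0.01 .
$$

\textit{For almost every $z$, $Q(R)$ holds for arbitrarily small dyadic $R$.} For a unit vector $e$ and $z=q-re$, the derivative of $r\mapsto d(q-re,q)$ is $g(v(z,q),e)\le|e|_{g(z)}$ at regular points. Its mean over $[R,2R]$ is $|e|_{g(q)}+o(1)$ as $R\to0$. Hence $v(z,z+Rw)\to w/|w|_{g(z)}$ in measure with respect to $(z,w)$, $1<|w|<2$. Along a subsequence the convergence holds almost everywhere, which proves the claim.

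\textit{$Q(R)$ implies $Q(2R)$,} as long as the disc of radius $1000R$ about $z$ lies in $\mathcal D$. Let $b<0.2$ be the largest distance from the angle $\theta$ of a barrier to the nearest multiple of $\pi/2$. Let $q$ be regular with $R\le|q-z|\le4R$. Paths with different initial velocities are disjoint away from $z$. So they first reach the circle of radius $R$ about $z$ in the cyclic order of these velocities, and by straightness they do so nearly at the angles $\varphi$. Consequently, if $\varphi(q)$ lies between the angles $\varphi$ of two barriers, with margin $0.01$, then $\theta(q)$ lies weakly between their angles $\theta$.

Put the origin at $z$. Choose a screen with $B$ nearly the disc of radius $20R$ about $z$, with $z\in U$, and with $\Gamma$ nearly on the line $x_1+x_2=3R$. Take regular $s_1<s_2$ for which $\varphi$ is nearly $0.05$ and $\frac\pi2-0.05$. By the previous paragraph,
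$$
|\theta(s_1)|\le b,\qquad|\theta(s_2)-\tfrac\pi2|\le b,\qquad -b\le\theta(s)\le\tfrac\pi2+b\quad(s_1\le s\le s_2).
$$
Hence $\theta$ is non-decreasing on $[s_1,s_2]$. By Proposition \ref{p1}(a), a jump from $\theta_-$ to $\theta_+$ has $\theta_-+\theta_+\in\{0,\pi\}$. So either $\theta_+\le b$ or $\theta_-\ge\frac\pi2-b$, and no value in $(b,\frac\pi2-b)$ is jumped over.

It follows that almost every value in $(b,\frac\pi2-b)$ is $\theta(s)$ for a continuity point $s$ to which Proposition \ref{p1}(b) applies. Take for $\gamma_0$ the first half of the path $\gamma$; straightness gives $\gamma_0\times\{s\}\subset O$. Then $\gamma_0$ is an integral curve of a unit field with $I=I(v(z,s))$. The chord of $\gamma_0$ is nearly parallel to that of $\gamma$, so this field lies in the first quadrant and $\varphi(s)$ nearly equals $\theta(s)$. We choose $\theta(s)$ in $(b,0.2)$ or in $(\frac\pi2-0.2,\frac\pi2-b)$ and replace $s$ by a nearby regular value. This gives two barriers for $Q(2R)$, and the other quadrants give the rest.

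By induction, $Q(R)$ holds for a fixed $R$, independent of $z$. The argument above then gives the required curves for almost all $z$ and almost all $c\in K$. Limits of shortest paths are shortest, so the lemma follows by the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{Lemma}\label{l4}
For $c$ in a subinterval of $K$, the form $\xi_c=\xi(v_c)$ is closed near $\pp$. The same holds for its mirror image.
\end{Lemma}

\begin{proof}
The slope of $v_c$ strictly increases with $c$. So, to the right of a common point, an integral curve of $v_{c'}$ lies strictly above one of $v_c$ whenever $c'>c$. Consider pairs $z,q$ very close to $\pp$ whose chord has angle in $(0.4,\frac\pi2-0.4)$. The points reached from $z$ on the vertical through $q$ by integral curves of all the $v_c$ form an interval, by Kneser's theorem. Hence there is a unique $c(z,q)$, interior to $K$, such that an integral curve of $v_{c(z,q)}$ joins $z$ to $q$. Uniqueness implies that $c(z,q)$ is continuous.

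Let $q$ be regular for $z$ and $c'<c(z,q)<c''$. The shortest paths of Lemma \ref{l3} for $c'$ and $c''$ pass below and above $q$. If $v(z,q)$ were outside the closed angle between $v_{c'}(z)$ and $v_{c''}(z)$, a shortest path from $z$ to $q$ would meet one of them again. Exchanging initial arcs would then contradict regularity. So $v(z,q)=v_{c(z,q)}(z)$. The same argument applies backwards from $q$. Thus on this set of pairs $d$ is of class $C^1$, with
$$
\partial_zd=-\xi_{c(z,q)}(z),\qquad\partial_qd=\xi_{c(z,q)}(q).
$$

Fix $c$ close to the value of $I$ at $\pp$ for $\theta=\pi/4$. Let $S$ be a short vertical segment to the left of $\pp$ whose chords to $\pp$ have angles from $0.5$ to $\frac\pi2-0.5$. For $z_0\in S$ fixed and $q$ near $\pp$, put
$$
W(q)=\min_{z\in S}\Big(d(z,q)+\int_{z_0}^z\xi_c\Big),
$$
integrating along $S$. The upward derivative of the expression in brackets is $(\xi_c-\xi_{c(z,q)})(\partial_{x_2})$, which has the sign of $c-c(z,q)$. It is negative at the bottom of $S$ and positive at the top. So the minimum is attained at a point where $c(z,q)=c$. Hence $\dd W=\xi_c$ wherever the Lipschitz function $W$ is differentiable.
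\end{proof}

Let $\omega_i=g(e_i,\cdot)/\sqrt{X-Y}$. The closed forms of Lemma \ref{l4} are $\sqrt{X-c}\,\omega_1\pm\sqrt{c-Y}\,\omega_2$, so each summand is closed. Differentiating in $c$, we find that $(X-c)^{1/2-k}\omega_1$ is closed for all $k\ge0$. By the Stone--Weierstrass theorem, $f(X)\omega_1$ is then closed for every continuous $f$. Taking $f=1$ gives $\omega_1=\dd x$ with $x\in C^1$. Likewise $\omega_2=\dd y$, and $(x,y)$ are coordinates. Since $X\dd x$ and $Y\dd y$ are closed, $X=X(x)$ and $Y=Y(y)$. This is \eqref{dini}.
\end{proof}

\section{Normal forms at singular points}\label{s4}

We first treat metrics that are proportional everywhere. For smooth metrics the result is Weyl's \cite{Weyl}.

\begin{Proposition}\label{p2}
In any dimension $n\ge2$, if the continuous metrics $g$ and $\bar g=\psi^2g$ have common shortest paths, then $\psi$ is constant.
\end{Proposition}

\begin{proof}
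On a small ball, let $V$ be the vector space of Lipschitz functions $h$ for which $\psi\,\dd h$ is closed. By first variation, it contains $d(\cdot,q)$ for all $q$ in the ball. It is closed under uniform limits with bounded Lipschitz constants. If $\psi\,\dd h=\dd\bar h$ and $f$ is smooth, then $\dd(f(h)\dd\bar h)=f'(h)\,\dd h\wedge\dd\bar h=0$. So $V$ is closed under composition with smooth functions, hence under $h\mapsto|h|$ and under finite minima. Every Lipschitz function has the form $\inf_q(h(q)+C\,d(\cdot,q))$. So $V$ contains the coordinates, $\dd\psi\wedge\dd x_i=0$ for all $i$, and $\psi$ is constant.
\end{proof}

\begin{Theorem}\label{t2}
Let $g,\bar g$ be continuous metrics on a surface which are not proportional everywhere, and which satisfy the conditions of Theorem \ref{t1} at every generic point. Then the set $Z$ of singular points is discrete. Near $\pp\in Z$ there is an isothermal coordinate $z$, with $z(\pp)=0$, in which the metrics are given off $\pp$ by \eqref{dini}, in one of the following ways.
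\begin{itemize}
\item[\rm(S1)] $z=(x+\ii y)^2$. The functions $X(x),Y(y)$ are even, and $X(x)>Y(y)$ except for $X(0)=Y(0)$.
\item[\rm(S2)] $x+\ii y=k\log z$, with $k\ne0$ real or purely imaginary. One eigenvalue is constant and the other depends only on $|z|$.
\end{itemize}
\end{Theorem}

\begin{proof}
It suffices to consider $\pp\in\partial Z$ and show that it is isolated in $Z$ and has one of these forms. Indeed, the interior of $Z$ is then closed, hence empty.

By the measurable Riemann mapping theorem \cite{AIM}, $g$ has a quasiconformal isothermal coordinate $z$ with $z(\pp)=0$. Off $Z$, the suitably oriented coordinate $\zeta=x+\ii y$ of Theorem \ref{t1} is a holomorphic function of $z$, unique up to $\zeta\mapsto\pm\zeta+\mathrm{const}$. So
$$
a(z)=(\dd z/\dd\zeta)^2
$$
is well defined, holomorphic and non-zero off $Z$. Put $\delta(z)=\dist(z,Z)$, measured in the coordinate $z$.

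Let $z_k\to0$ and $r_k\to0$. In the coordinate $\omega=(z-z_k)/r_k$, suitable constant multiples of $g$ satisfy:
\begin{equation}\label{blow}
\text{distances converge locally uniformly, and areas weakly, to the Euclidean ones.}
\end{equation}
This holds because the passage to a chart in which $g(\pp)$ is Euclidean has dilatation tending to $1$ at $\pp$. By compactness of quasiconformal maps, its normalised rescalings subconverge to isometries.

\begin{Lemma}\label{l5}
If constant multiples of $a(z_k+r_k\omega)$ converge locally uniformly on a domain to $b\not\equiv0$, then $b$ is a polynomial of degree at most two. Moreover, $\delta|a'/a|$ is bounded near $0$, and $\delta^3a'''/a\to0$ as $z\to0$.
\end{Lemma}

\begin{proof}
Passing to a subsequence, we may take the constants positive. Rescaled coordinates $\zeta$ then converge locally to the inverse of a function $F$ with $F'^2=b\circ F$. In these coordinates the area density is a multiple of $X(x)-Y(y)$, so it is killed by $\partial_x\partial_y$. By \eqref{blow}, $\partial_x\partial_y|F'|^2=0$. This says that the holomorphic function $F'''/F'=\frac12b''\circ F$ is real, hence constant.

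Suppose that $\delta|a'/a|\to\infty$ along $z_k\to0$. We rescale as in Zalcman's lemma \cite{Zal}. Let $z_k'$ maximise $(\frac12\delta(z_k)-|z-z_k|)\,|a'/a|$ on the disc $|z-z_k|\le\frac12\delta(z_k)$, and put $r_k=|a/a'|(z_k')$. Then $a(z_k'+r_k\omega)/a(z_k')$ subconverges to a non-constant entire function without zeros. It cannot be a polynomial, a contradiction. Hence the functions $a(z+\delta(z)\omega)/a(z)$ form a normal family on the unit disc. Their limits are quadratic, which gives the last claim.
\end{proof}

\begin{Lemma}\label{l6}
The function $\delta|a'/a|+\delta^2|a''/a|$ is bounded away from zero near $0$.
\end{Lemma}

\begin{proof}
Suppose that it tends to zero along $z_k\to0$. Fix a small $\eta>0$ and a disc $N$ about $0$ such that $\delta^3|a'''/a|\le\eta^2$ on $2N\setminus Z$. Call a pair $(P,Q)$ of complex numbers \textit{small} if $|P|\le\eta$ and $|Q|\le\eta^{3/2}$. If functions $P(t),Q(t)$ satisfy
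\begin{equation}\label{ode}
|t\dot P-P|\le C\eta^{3/2},\qquad|t\dot Q-2Q|\le C\eta^2
\end{equation}
whenever the pair is small, then a small pair stays small as $t>0$ decreases. Indeed, on the boundary of the set of small pairs the motion is strictly inwards.

Let $s(z)$ be the distance to $Z$ in the flat metric $|\dd\zeta|=|\dd z|/\sqrt{|a|}$. Suppose that $(\delta a'/a,\delta^2a''/a)$ is small at $z\in N$. On the segment from $z$ to a nearest point of $Z$, with parameter $t=\delta$, this pair satisfies \eqref{ode}. So $|a|\ge|a(z)|(t/\delta(z))^\eta$ on the segment, and
\begin{equation}\label{flat}
s(z)\le2\delta(z)/\sqrt{|a(z)|}.
\end{equation}

Let $S=\{|x|,|y|<\sigma\}$ be the largest square on which there is a holomorphic map $F\colon S\to N\setminus Z$ with $F(0)=z_k$ and $F'^2=a\circ F$. Paths of small flat length lift to $S$, so $s(F(\zeta))\ge t:=\dist(\zeta,\partial S)$. Along a ray from $0$ put
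$$
P=tF''/F',\qquad Q=t^2F'''/F',\qquad\ell=t\sqrt{|a|}.
$$
Then $2|P|=\ell|a'/a|$ and $2|Q|=\ell^2|a''/a|$. By \eqref{flat}, $(P,Q)$ is small at $\zeta=0$ for large $k$. Whenever it is small we have $\delta\ge\ell/2$, since otherwise \eqref{flat} would apply and give $s<t$. Hence $t^3|(F'''/F')'|=\frac12\ell^3|a'''/a|\le4\eta^2$, and \eqref{ode} holds. So $|F''/F'|\le\eta/t$ throughout $S$.

Integrating along rays, we see that $F$ extends continuously to $\overline S$ and
$$
|F(\zeta)-z_k-F'(0)\zeta|\le C\eta\,\sigma|F'(0)|,\qquad\sigma|F'(0)|\le2\delta(z_k).
$$
In particular $F(\overline S)$ stays away from $\partial N$. By maximality, $F$ sends some point of $\partial S$ to $Z$.

Rescale $S$ to $[-1,1]^2$ and let $\eta\to0$ slowly as $k\to\infty$. The pull-back of $g$, normalised as in \eqref{blow}, is $(A_k(x)+B_k(y))(\dd x^2+\dd y^2)$ with $A_k,B_k$ continuous. The factor vanishes at a boundary point $(x_0,y_0)$. So we may assume that $A_k(x_0)=B_k(y_0)=0$, and then $A_k,B_k\ge0$. By \eqref{blow}, the lengths of segments on the lines $y=y_0$ and $x=x_0$ satisfy
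$$
\int_{-1/2}^{1/2}\sqrt{A_k}\,\dd x\ge1-o(1),\qquad\int_{-1/2}^{1/2}\sqrt{B_k}\,\dd y\ge1-o(1).
$$
By the Cauchy--Schwarz inequality, the area of $[-\frac12,\frac12]^2$ is at least $2-o(1)$. But by \eqref{blow} it tends to $1$.
\end{proof}

Now let $z_k\to0$ off $Z$ and $r_k=\delta(z_k)$. Along a subsequence, $(Z-z_k)/r_k$ converges to a closed set $Z_\infty\ne\emptyset$. By Lemma \ref{l5}, the normalised functions $a$ subconverge to a polynomial $b$ of degree at most two on the component $G$ of $\mathbb C\setminus Z_\infty$ containing $0$, and $b$ has no zeros in $G$. The bound of Lemma \ref{l6} passes to the limit, so $b$ vanishes on $\partial G$. Hence $\partial G$ is finite, and $Z_\infty$ is exactly the zero set of $b$.

It follows that $\max_{|z|\le r}\delta\ge cr$ for small $r$. Otherwise, rescaling at points where the maximum is attained, we would get a set $Z_\infty$ within distance $1$ of every point of a half-plane. Therefore the same description of limits holds for $Z/r_k$ and $a(r_k\omega)$, for any $r_k\to0$.

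Call $r$ \textit{good} if $\delta\ge r/10$ on the circle $|z|=r$, and let $\nu(r)$ be the winding number of $a$ along it. The description of limits shows the following for small $r$. One of $r,2r$ is good; $\nu$ takes only the values $1$ and $2$; and $\nu(r)\le\nu(r')$ for good $r<r'\le4r$. So $\nu$ is monotone on small good radii, hence constant near $0$. If points $p_k\in Z\setminus\{0\}$ tended to $0$, rescaling by $|p_k|$ would give $\nu(|p_k|/2)=1$ and $\nu(2|p_k|)=2$. Thus $\pp$ is isolated in $Z$. Since $za'/a$ is bounded, $a$ extends holomorphically, with a zero of order $1$ or $2$.

If the order is $1$, then $\zeta$ is a coordinate on the double cover, and we can change $z$ so that $z=\zeta^2$. This is (S1). If the order is $2$, we can arrange that $\zeta=k\log z$ with $k\in\mathbb C$. Then $X(x)$ and $Y(y)$ are defined on a half-plane, and have a common limit as $z\to0$. If the vertical lines are not parallel to its boundary, they all tend to $\pp$, so $X$ is constant. The same holds for horizontal lines and $Y$. Both eigenvalues cannot be constant, so the boundary is vertical or horizontal. This is (S2).
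\end{proof}

\begin{Corollary}\label{c1}
Let $g,\bar g$ be continuous metrics with common shortest paths on a surface $M$.
\begin{itemize}
\item[\rm(i)] If $M$ is closed and $\chi(M)<0$, then $\bar g=\mathrm{const}\cdot g$.
\item[\rm(ii)] If $g$ is smooth or analytic, then so is $\bar g$.
\end{itemize}
\end{Corollary}

\begin{proof}
If the metrics are proportional everywhere, apply Proposition \ref{p2}. Otherwise pass to the orientation cover. By Theorem \ref{t2}, $a\,\partial_z\otimes\partial_z$ is a non-zero holomorphic section of the square of the tangent bundle. On a closed surface this bundle has degree $2\chi$, which gives (i).

For (ii), the trace-free part $L_0$ of $L$, with an index raised, equals $2\operatorname{Re}(a\,\partial_z\otimes\partial_z)$. So it is as regular as $g$. Off $Z$, the coordinates and functions in \eqref{dini} are also as regular as $g$, and \eqref{dini} gives $\dd\tr L=\operatorname{div}L_0$. Since $Z$ is discrete and $\tr L$ is continuous, $L$ is regular everywhere. So is $\bar g=gL^{-1}/\det L$.
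\end{proof}

For flat $g$, part (ii) together with Beltrami's theorem gives the two-dimensional case of Pogorelov's result.

\section{Examples: pairs with the same geodesics}\label{s5}

We now show that equality of geodesics alone imposes no restriction on the operator $L$.

\begin{Theorem}\label{t3}
Let $g_0,\bar g_0$ be arbitrary smooth Riemannian metrics on a closed manifold $M$ of dimension $n\ge2$, and let $0<\eps<1$. There is a continuous function $f$ with $1\le f\le1+\eps$ such that $f^2g_0$ and $f^2\bar g_0$ have exactly the same unparametrised geodesics.
\end{Theorem}

\begin{proof}
We construct $f$ by successive steps. A \textit{stage} is a pair $(f,T)$, where $f$ is H\"older continuous, $1\le f<1+\eps$, and $T\subset M$ is a finite embedded graph whose edges $e$ carry exponents $\beta_e\in(0,1)$, such that:
\begin{itemize}
\item[(a)] each edge $e$ is a regular $C^{1,\beta_e/2}$ arc, and $f|_e\in C^{\beta_e}$;
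\item[(b)] if $e\ne e'$ leave a vertex $o$, then for some $\gamma<\min(\beta_e,\beta_{e'})$ we have, in a chart centred at $o$, $|p-p'|\ge c\max(|p|,|p'|)^{1+\gamma}$ for $p\in e$, $p'\in e'$ near $o$;
\item[(c)] all sufficiently short subarcs of any regular $C^1$ path in $T$ are shortest for both $f^2g_0$ and $f^2\bar g_0$.
\end{itemize}
We start from $(1,\emptyset)$. To \textit{raise} $f$ is to multiply it by $1+h$, where
$$
h=\min\big(\eps',\dist(\cdot,T)^\beta\big)
$$
and the distance is taken in $g_0$. The heights $\eps'>0$ will always be as small as needed. Raising does not change $f$ on $T$. So it preserves (a)--(c), and shortest paths contained in $T$ stay shortest.

\begin{Lemma}\label{l7}
If $(f,T)$ satisfies {\rm(a)} and {\rm(b)}, then raising with sufficiently small $\beta$ gives {\rm(c)}.
\end{Lemma}

\begin{proof}
Let $G$ be either metric. Fix a point $o\in T$, regarded as a vertex, and the unit direction $v$ of an edge at $o$. In a chart centred at $o$ with $G(o)$ Euclidean, put $\ell(p)=\langle v,p\rangle$. Let $\alpha>0$ be less than a H\"older exponent of $f$ and less than all $\beta_e/2$.

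Define a $1$-jet $(u,\xi)$ on $T$ near $o$. On the edges with initial direction $\pm v$, let $u$ be $\pm$ the arc length from $o$, and let $\xi$ be $\pm$ the unit tangent covector. On the other edges take the jet of $\ell(p)(1-|p|^\alpha)$. Near $o$ we have $|\xi|_G\le1$, $\xi=\ell+O(|p|^\alpha)$ and $u=\ell(p)+O(|p|^{1+\alpha})$. On edges of the first kind, (a) gives the better estimate $u=\ell(p)+O(|p|^{1+\beta_e})$.

We claim that Whitney's conditions hold for some $\alpha'>0$:
$$
|\xi(p)-\xi(p')|\le C|p-p'|^{\alpha'},\qquad|u(p)-u(p')-\xi(p')(p-p')|\le C|p-p'|^{1+\alpha'} .
$$
This is clear on a single edge, and on two edges of the second kind. Put $r=\max(|p|,|p'|)$. For edges with different initial directions, it follows from $|p-p'|\ge cr$. For two tangent edges of the first kind, the left-hand sides are $O(r^\alpha)$ and $O(r^{1+\min(\beta_e,\beta_{e'})}+r^\alpha|p-p'|)$, and (b) applies.

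By Whitney's theorem \cite[Ch.~VI]{St}, the jet extends to a function $u\in C^{1,\alpha'}$. Then $|\dd u|_G\le1+C\dist(\cdot,T)^{\alpha'}$, after decreasing $\alpha'$ if necessary. If we raise with $\beta<\alpha'$, then $|\dd u|\le1$ near $T$ in the new metric. So $u$ calibrates all $C^1$ paths in $T$ through $o$ with direction $v$. By compactness, finitely many pairs $(o,v)$ suffice.
\end{proof}

\begin{Lemma}\label{l8}
Given a stage, two points and one of the two metrics, we can enlarge $T$ and raise $f$ so as to obtain a stage in which $T$ contains a shortest path between these points.
\end{Lemma}

\begin{proof}
Let $G$ be the chosen metric. Take $\alpha\le\min\beta_e/2$ with $f\in C^\alpha$. Raise with $\beta\le\alpha/10$, obtaining $G'$, and take a $G'$-shortest path between the two points. By (c), $T$ is covered by finitely many shortest arcs. When the path first meets one of them, replace its part up to the last meeting with that arc by a subarc, and continue in the same way. We get a shortest path whose union with $T$ is a finite graph. It is of class $C^{1,\beta/2}$, since shortest paths of a $C^\beta$ metric are $C^{1,\beta/(2-\beta)}$ \cite{LY}. Give the new edges the exponent $\beta$. Then (a) holds, and two new edges at a vertex have opposite directions.

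It remains to check (b) for a new edge $e(s)$ leaving a point $o$ of the old graph $T$. Put
$$
t(s)=\dist(e(s),T),\qquad E(s)=\int_0^st^\beta .
$$
For small $s$, a point $q\in T$ nearest to $p=e(s)$ lies on a $G$-shortest arc of $T$ from $o$. The $G'$-length of $e[0,s]$ is at least $d_G(o,p)+cE$. Going along $T$ to $q$ and then to $p$ shows that it is at most $d_G(o,p)+Ct$. So $E\le Ct$, that is, $E'\ge cE^\beta$. Since $E>0$ for $s>0$, integration gives $t\ge cs^{1/(1-\beta)}$. In particular $s^{1+\alpha}\le Ct^{1+\beta/2}$.

We now use a better competitor, in a chart centred at $o$ with $G(o)$ Euclidean. Follow $T$ up to distance $\lambda=t^{1-\beta/2}$ before $q$, and then go straight to $p$. If $|q|\le2\lambda$, go straight from $o$. The old edge deviates from its initial ray by $O(s^{1+\alpha})=O(t)$, so the straight part lies within $Ct$ of $T$. The length of this curve is therefore at most
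$$
|p|+C\big(s^{1+\alpha}+t^2/\lambda+\lambda t^\beta\big)\le|p|+Ct^{1+\beta/2}.
$$
The length of $e[0,s]$ is at least $|p|-Cs^{1+\alpha}+cE$. Hence $E\le Ct^{1+\beta/2}$, and integrating as before gives $t\ge cs^{2/(2-\beta)}$. This is (b), with $\gamma=\beta/(2-\beta)<\beta$. Finally, apply Lemma \ref{l7} to the enlarged graph.
\end{proof}

Call a continuous function $f^*\le2$ a \textit{successor} of a stage $(f,T)$ if $f^*\ge f$, with equality on $T$.

\begin{Lemma}\label{l9}
Given a stage and $r>0$, we can enlarge $T$ and raise $f$ to get a stage and a finite set $P$ with the following property. For any successor and either metric, every shortest path of length $r$ meets $P$.
\end{Lemma}

\begin{proof}
Fix the height $\eps'<1$ of the last raising in advance. By Lemma \ref{l8}, we may assume that $T$ contains shortest paths, for both metrics, between all points of a $\mu$-net, where $\mu\ll\eps'r$. Now raise with height $\eps'$ and a small exponent $\beta\le1/2$.

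Let $\sigma$ be a shortest path of length $r$ for a successor. Comparison with a path in $T$ between points of the net gives $\int_\sigma h\le C\mu$. So $\sigma$ spends at least half of its length within distance $\tau=(\eps')^{1/\beta}$ of $T$. Note that $\tau\to0$ as $\beta\to0$.

Choose balls about the vertices so small that any shortest path spends length at most $r/4$ in them. Let $\rho>0$ be small, depending on $T$ and these balls but not on $\beta$, and divide $\sigma$ into arcs of length $8\rho$. In one of them, two points at least $2\rho$ apart along $\sigma$ lie outside the balls and within $\tau$ of $T$. Parametrise the arc between them by $[-\rho',\rho']$, where $\rho'\ge\rho$, and put $t=\dist(\sigma,T)$.

The points of $T$ nearest to this arc lie on a single subarc of an edge, which was shortest before the last raising. Comparing with it as in Lemma \ref{l8}, and using $h\ge\eps'\sqrt t$, we get
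$$
E(u):=\int_{-u}^u\sqrt t\ \le\ C_1\big(t(u)+t(-u)\big)\le C_1E'(u)^2\qquad(0\le u\le\rho'),
$$
with $C_1$ independent of $\beta$. If $E(\rho/2)>0$, integration gives $E(\rho')\ge\rho^2/(16C_1)$. But $E(\rho')\le2C_1\tau$. So for small $\beta$ we have $E(\rho/2)=0$, and $\sigma$ contains an arc of $T$ of length $\rho$. Take for $P$ a finite set meeting every such arc.
\end{proof}

For $k=1,2,\dots$ apply Lemma \ref{l9} with $r=1/k$, obtaining $P_k$. Then use Lemma \ref{l8} to add shortest paths, for both metrics, between all points of $P_k$. Denote the resulting stage by $(f_k,T_k)$. The last raising strictly lengthens every curve not contained in $T_k$. So, for any successor, \textit{all} shortest paths between points of $P_k$ lie in $T_k$. We take the sum of all heights so small that $f_k$ converges uniformly to some $f\le1+\eps$. This limit is a successor of every stage.

By (c), a curve which is locally a regular $C^1$ path in some $T_k$ is a geodesic of both limit metrics. Conversely, let $\gamma$ be a geodesic of either. Given $s$, the path $\gamma$ is shortest on $[s-2/k,s+2/k]$ for large $k$. It meets $P_k$ in the first and last quarters of this interval, so it lies in $T_k$ near $s$. It has no corners, so it is a regular $C^1$ path there. The two sets of geodesics therefore coincide.
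\end{proof}

These geodesics are plentiful, because the interior of every shortest path is one. A common conformal factor does not change $L$, so every positive self-adjoint smooth operator field occurs in Theorem \ref{t3}. For instance, $\bar g_0=\psi^2g_0$ with non-constant $\psi$ gives conformal, non-homothetic metrics with the same geodesics, in contrast with Proposition \ref{p2}. Likewise, Corollary \ref{c1}(i) fails on every closed surface under this reading.

\section{Summary}\label{s6}

Let $g$ and $\bar g$ be continuous Riemannian metrics on a connected manifold.

\medskip
\textbf{Common shortest paths, dimension two.} Either $\bar g=\mathrm{const}\cdot g$, or the singular points are isolated and each point $\pp$ is of one of the following types.
\begin{itemize}
\item $\pp$ is generic: the metrics have the form \eqref{dini} in $C^1$ coordinates.
\item $\pp$ is singular of type (S1): the metrics are the quotient of \eqref{dini} by $(x,y)\mapsto(-x,-y)$.
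\item $\pp$ is singular of type (S2): the metrics are rotationally symmetric, and one eigenvalue of $L$ is constant.
\end{itemize}
Conversely, the form \eqref{dini} gives common shortest paths in all non-principal directions, in the sense of Theorem \ref{t1}(i). We do not determine for which $X,Y$ this extends to the principal directions.

\medskip
\textbf{Common shortest paths, any dimension.} Conformal metrics are homothetic. Levi-Civita's normal form for continuous metrics in dimension $n\ge3$ is not proved here, and indefinite metrics are not treated.

\medskip
\textbf{The same geodesics, any dimension.} On a closed manifold, such pairs are $C^0$-dense among all pairs of metrics.

\end{document}
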